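\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\overline B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\rad}{\operatorname{rad}}

\title{\bf The optimal rate of convergence\\ to the horofunction of the UIPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and M\'enard proved that in the Uniform Infinite Planar Triangulation with origin $\rho$, the difference $d(u,v)-d(\rho,v)$ has a limit as $v\to\infty$. We determine the speed of this convergence. The probability that the difference is not equal to its limit, for some $u$ within distance $r$ of $\rho$ and some $v$ beyond distance $R$, is of order $r/R$, uniformly in $1\le r\le R$. So is the probability that the geodesics crossing this annulus have no common vertex. An integral test gives the almost sure rate. We also compute the law of the number of vertices at a given height on the geodesics from the boundary of a hull to the origin. The cut-vertices of geodesic rays have density $1/2$, and the scales of geodesic coalescence have logarithmic density $1/8$.
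\end{abstract}

\section{Introduction}

The Uniform Infinite Planar Triangulation (UIPT) of Angel and Schramm \cite{AS} is the local limit of large uniform triangulations. We consider its type I version, with loops and multiple edges. Write $\rho$ for its origin, $d$ for the graph distance and $|v|=d(\rho,v)$ for the \emph{height} of a vertex. Let $\B_r$ be the hull of radius $r$ around $\rho$ and $\partial_r$ its boundary. The main theorem of Curien and M\'enard \cite{CM} states that almost surely the \emph{horofunction}
\begin{equation}\label{eq:horo}
\ell(u)=\lim_{v\to\infty}\big(d(u,v)-|v|\big)
\end{equation}
is well defined for every vertex $u$. They deduce it from the existence of infinitely many $r$ with \emph{coalescence at scale $r$}, meaning that the geodesics from $\partial_{2r}$ to $\rho$ share a vertex outside $\B_r$. The quadrangular analogue of \eqref{eq:horo} is due to Curien, M\'enard and Miermont \cite{CMM}, and coalescence in the Brownian sphere to Le Gall \cite{LG10}. These results are qualitative. Our aim is to give the two theorems of \cite{CM} their sharp quantitative form.

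\paragraph{Results.} For $r\ge1$ define the stabilization radius and the coalescence radius by
\begin{align*}
\cH_r&=\min\{R\ge r:\ d(u,v)-|v|=\ell(u)\text{ whenever }|u|\le r\text{ and }|v|\ge R\},\\
\cC_r&=\min\{R\ge r:\ \text{one vertex lies on all geodesics from any }u\in\B_r\text{ to any }v\text{ with }|v|\ge R\}.
\end{align*}
If $w$ is a vertex as in the second line, then $d(u,v)-|v|=d(u,w)-|w|$ does not depend on $v$. Hence $\cH_r\le\cC_r$. Both radii are nondecreasing in $r$, and \eqref{eq:horo} says that $\cH_r$ is finite.

\begin{theorem}[Optimal rate]\label{thm:rate}
There are constants $0<c<C<\infty$ such that for all $1\le r\le R$,
\[
c\,\frac rR\ \le\ \P(\cH_r>R)\ \le\ \P(\cC_r>R)\ \le\ C\,\frac rR .
\]
\end{theorem}

\begin{theorem}[Integral test]\label{thm:test}
Let $\psi:\mathbb N\to(0,\infty)$ be nondecreasing. If $\sum_r1/\psi(r)<\infty$, then $\cC_r/\psi(r)\to0$ almost surely. Otherwise $\limsup_r\cH_r/\psi(r)=\infty$ almost surely.
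\end{theorem}

Thus, for all but finitely many $u$, the limit \eqref{eq:horo} is attained as soon as $|v|\ge|u|(\log|u|)^{1+\varepsilon}$, and this is false for $\varepsilon=0$. We do not identify the best constants in Theorem~\ref{thm:rate}.

Earlier estimates based on the skeleton decomposition \cite{Kr,CLG,Leh} control the merging of \emph{leftmost} geodesics \emph{to the origin}. Theorem~\ref{thm:rate} deals with all geodesics, with both endpoints free. Its exponent agrees with what is known in the continuum, where the points from which two disjoint geodesics emanate have codimension one (Miller and Qian \cite{MQ}, Le Gall \cite{LG22}). See also \cite{BG09} for the common part of two geodesics between typical points.

The proof starts with an exact computation. For $r\le R$, let $S_{r,R}$ be the set of vertices at height $r$ that lie on some geodesic from $\partial_R$ to $\rho$, and let $N_{r,R}=\#S_{r,R}$. As $R\to\infty$ these sets decrease to the set $S_{r,\infty}$ of vertices at height $r$ on geodesic rays from $\rho$, of cardinality $N_{r,\infty}$. Put $z_n=1-(n+1)^{-2}$.

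\begin{theorem}[Exact laws]\label{thm:law}
The law of $N_{r,R}$ is given by \eqref{eq:lawN} below. In particular, for $n=R-r\ge1$,
\begin{equation}\label{eq:N1}
\P(N_{r,R}=1)=\frac{n(n+1)(n+2)}4\Big(z_n(z_{R+1}-z_r)-z_{n-1}(z_R-z_r)\Big).
\end{equation}
For geodesic rays we have, with $x=r+1$ and $y\in[0,1]$,
\[
\E\big[y^{N_{r,\infty}}\big]=y\,\frac{(2-y)(x^2+1)+2xy}{((2-y)x+y)^2},
\qquad \P(N_{r,\infty}=1)=\frac12+\frac1{2(r+1)^2}.
\]
\end{theorem}

The law for rays is the triangular counterpart of a law found by Bouttier and Guitter \cite{BG08} for the geodesics between two marked vertices of a quadrangulation. For finite $R$, all the starting points on $\partial_R$ are treated at once. A related continuum formula appears in \cite{LG22}.

\begin{theorem}[Frequency of coalescence]\label{thm:dens}
The probability of coalescence at scale $r$ tends to $1/8$. Almost surely,
\[
\frac1n\,\#\{r\le n:N_{r,\infty}=1\}\longrightarrow\frac12,
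\qquad
\frac1{\log n}\sum_{r\le n}\frac{\mathbf 1\{\text{coalescence at scale }r\}}r\longrightarrow\frac18 .
\]
\end{theorem}

\paragraph{The method in brief.} The set $S_{r,R}$ cuts the cycle $\partial_r$ into arcs. As $r$ decreases these arcs form a multitype branching process, which we solve. This develops an observation of \cite{CM}: the width between a leftmost and a rightmost geodesic is a branching process with immigration.

A geodesic ending at $u\ne\rho$ need not descend at each step, so this process does not describe it. In \cite{CM} an extra scale of coalescence absorbs the one exceptional step available when $|u|=1$. For $|u|=r$ there may be of order $r$ such steps, which is too many. We argue differently. Using the slice decomposition of Bouttier and Guitter \cite{BG12}, we enclose the hull between two geodesics, remove the enclosed region and glue the two geodesics together. The result is essentially a new UIPT, independent of what was removed. Coalescence towards its origin forces coalescence towards every vertex of the hull.

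\paragraph{Organization of the paper.} Section~\ref{sec:skel} recalls the skeleton decomposition and collects some estimates. Theorem~\ref{thm:law} and the lower bound in Theorem~\ref{thm:rate} are proved in Section~\ref{sec:gaps}. The upper bound is proved for geodesics to the origin in Section~\ref{sec:origin}, and in general in Section~\ref{sec:slices}. Section~\ref{sec:as} contains the almost sure results. Constants $c,C$ may change from line to line.

\section{The skeleton decomposition and first estimates}\label{sec:skel}

\subsection{Background}

The facts in this subsection go back to \cite{AS,Kr}. For type I triangulations see \cite[Section 2]{CLG} and \cite[Sections 2, 3.1 and 4.1]{CM}.

Put $\lambda=1/(12\sqrt3)$ and $h(p)=4^{-p}\binom{2p}p$. The number of rooted triangulations of the $p$-gon (with simple boundary) having $N$ inner vertices is equivalent to $\kappa(p)\lambda^{-N}N^{-5/2}$, where
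\[
\kappa(p)=\text{const}\cdot12^p\,p\,h(p).
\]
The Boltzmann law gives each of them the probability $\lambda^N/Z(p)$, and $Z(p)\asymp12^pp^{-5/2}$. As $N\to\infty$ the uniform law converges locally to the UIPT of the $p$-gon, which is invariant under rerooting along its boundary. We identify the UIPT with the case $p=1$ through the usual root transformation, which does not affect distances.

The hull $\B_r$ consists of the faces having a vertex at height less than $r$, together with the finite components of their complement. By convention $\B_0$ is the root loop. The boundary $\partial_r$ is a simple cycle at height $r$, whose length we denote by $L_r$. Given $\B_r$, its complement is a UIPT of the $L_r$-gon. Hulls around the boundary of a triangulation of the $p$-gon are defined in the same way. In the UIPT of the $p$-gon, a possible hull of given radius, with outer perimeter $q$ and with $N$ vertices off the initial boundary, occurs with probability
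\begin{equation}\label{eq:hull}
\lambda^N\kappa(q)/\kappa(p).
\end{equation}

Orient all the cycles $\partial_i$ in the same direction, called left to right. The layer between $\partial_{i-1}$ and $\partial_i$ contains, for each edge $e$ of $\partial_i$, a triangle below $e$ and a \emph{slot}. The slot is a triangulation of a polygon. Its \emph{top} is the left endpoint of $e$. Its \emph{base} is a possibly trivial arc of $\partial_{i-1}$, whose edges are called the children of $e$. Its two other boundary edges join the top to the ends of the base. The bases follow one another around $\partial_{i-1}$ in the order of the edges of $\partial_i$. Every edge between $\partial_i$ and $\partial_{i-1}$ belongs to a slot, and joins its top to a vertex of its base.

Throughout the paper the variables $z$ and $x$ are related by
\[
x=(1-z)^{-1/2}=\sum_{q\ge0}h(q)z^q,\qquad\text{so that}\qquad \frac{dx}{dz}=\frac{x^3}2 .
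\]
The numbers $\theta(k)=12^{1-k}\lambda Z(k+2)$ form a critical offspring distribution. The $n$-th iterate of its generating function is
\begin{equation}\label{eq:iter}
\varphi_n(z)=1-(x+n)^{-2},\qquad\text{with}\quad\varphi_n(0)=z_n,\quad \varphi_n'(z)=x^3(x+n)^{-3}.
\end{equation}
Let $P_q$ be the law of $q$ independent $\theta$-Galton--Watson trees in which each individual with $k$ children carries an independent Boltzmann triangulation of the $(k+2)$-gon. Let $Y_n$ be the size of generation $n$. For $0\le r<m$, the edges of $\partial_m,\dots,\partial_r$ and the slots in between form a decorated forest $F$, whose first tree we choose uniformly. If $f$ has $q$ trees and $p$ individuals in its last generation $m-r$, then
\begin{equation}\label{eq:skel}
\P(F=f\mid L_r=p)=\frac{h(q)}{h(p)}\,P_q(f).
\end{equation}
Since $L_0=1$, it follows that
\begin{equation}\label{eq:perim}
\P(L_r=p)=2(r+1)^{-3}\,p\,h(p)\,z_r^{p-1}.
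\end{equation}

\subsection{The spine}\label{sec:spine}

By \eqref{eq:skel}, given $L_m=q$ and the complement of $\B_m$, the forest below $\partial_m$ has law $P_q(\,\cdot\mid Y_m=1)$. The ancestors of the root loop form the \emph{spine}, which has one edge on each $\partial_i$. The trees of the other $q-1$ edges of $\partial_m$ are independent and conditioned not to reach height $0$. The tree of the spine edge is independent of them and of $L_m$, with law $P_1(\,\cdot\mid Y_m=1)$.

Call \emph{side trees at height $i$} the trees descending from the siblings of the spine edge of $\partial_i$. The Galton--Watson weight factorizes along the spine, so the families of side trees at different heights are independent. A description of this kind is used in \cite{Bud}.

Let $U_{r,m}$ be the event that only one edge of $\partial_m$ has descendants on $\partial_r$. With $n=m-r$ we have $\sum_qqh(q)z_n^{q-1}=(n+1)^3/2$. So \eqref{eq:skel} and \eqref{eq:perim} give, as in \cite{Kr},
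\begin{equation}\label{eq:U}
\P(U_{r,m})=\frac{(n+1)^3}{(r+1)^3}\,\varphi_n'(z_r)=\Big(1-\frac r{m+1}\Big)^3 .
\end{equation}

\subsection{Perimeters and deep slots}

\begin{lemma}\label{lem:coef}
For $t>0$ let $\Gamma_t(z)=t^{-2}-(x+t)^{-2}$. For every $p\ge0$,
\[
2t^{-3}\big(h(p)-2/t\big)\le[z^p]\Gamma_t\le2t^{-3}h(p).
\]
\end{lemma}

\begin{proof}
The function $\Gamma_t$ is bounded and analytic off $[1,\infty)$, and vanishes at infinity. On the upper side of the cut, at $z=1+y$, we have $x=\mathrm i/\sqrt y$. Cauchy's formula gives
\[
[z^p]\Gamma_t=\frac2{\pi t^3}\int_0^\infty\Big(\frac{t^2y}{1+t^2y}\Big)^2\frac{dy}{\sqrt y\,(1+y)^{p+1}},
\qquad\text{while}\qquad h(p)=\frac1\pi\int_0^\infty\frac{dy}{\sqrt y\,(1+y)^{p+1}} .
\]
The square lies between $1-2/(1+t^2y)$ and $1$, and $\int_0^\infty y^{-1/2}(1+t^2y)^{-1}dy=\pi/t$.
\end{proof}

\begin{lemma}\label{lem:mom}
The process $(L_r)$ is a submartingale, and $\E[L_{r+n}^a\mid\B_r]\le C_a(L_r^a+n^{2a})$ for every integer $a\ge1$.
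\end{lemma}

\begin{proof}
With $(\cdot)_a$ the rising factorial, $\sum_qh(q)(q+\frac12)_az^q=(\frac12)_ax^{2a+1}$. Hence by \eqref{eq:iter} and \eqref{eq:skel},
\[
\E\big[(L_{r+n}+\tfrac12)_a\mid L_r=p\big]=(\tfrac12)_a\,\frac{[z^p](x+n)^{2a+1}}{h(p)} .
\]
The right side increases with $n$, which for $a=1$ is the first claim. For the second, expand the power and use $[z^p]x^l\asymp p^{l/2-1}$ for $l\ge1$.
\end{proof}

A hull may contain vertices much higher than its boundary. We control them by comparing Boltzmann and infinite triangulations, in the spirit of \cite{BCK}.

\begin{lemma}\label{lem:deep}
(i) Let $\eta(p,s)$ be the probability that a Boltzmann triangulation of the $p$-gon has a vertex at distance more than $s\ge1$ from its boundary. Then $\eta(p,s)\le Cp^3s^{-6}$.

(ii) If $m+1\le R/2$, then given $\B_m$, the probability that $\B_{m+1}\setminus\B_m$ contains a vertex at height at least $R$ is at most $CL_m^{5/2}R^{-6}$.
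\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:coef} gives $P_1(Y_s=i)\le2h(i)s^{-3}$ for $i\ge1$. Since $ih(i)$ increases,
\[
pP_q(Y_s=p)=q\sum_{i\le p}iP_1(Y_s=i)P_{q-1}(Y_s=p-i)\le2q\,ph(p)s^{-3}.
\]
By \eqref{eq:skel}, the hull of radius $s$ in the UIPT of the $p$-gon therefore has outer perimeter $q$ with probability at most $2qh(q)s^{-3}$.

In a finite triangulation, consider a vertex at distance more than $2s$ from the boundary. It lies beyond the hull of radius $s$ defined relative to it, at distance more than $s$ from that hull. Summing over the possible hulls and using \eqref{eq:hull},
\[
\eta(p,2s)\le\sum_{q\ge1}\frac{2qh(q)}{s^3}\,\frac{\kappa(p)}{\kappa(q)}\,\frac{Z(q)}{Z(p)}\,\eta(q,s).
\]
Let $\bar\eta(s)=\sup_pp^{-3}\eta(p,s)\le1$. As $\kappa(p)/Z(p)\asymp p^3$, we get
\[
\bar\eta(2s)\le Cs^{-3}\sum_q\sqrt q\,\min\big(\bar\eta(s),q^{-3}\big)\le Cs^{-3}\bar\eta(s)^{1/2}.
\]
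Thus $s^6\bar\eta(s)$ is bounded along powers of two, and then everywhere by monotonicity.

(ii) Given $L_m=p$, the expected number of slots in this layer with base of length $k\le p$ is
\[
\frac{\theta(k)}{h(p)}\sum_qqh(q)P_{q-1}(Y_1=p-k)=\frac{\theta(k)}{2h(p)}[z^{p-k}](x+1)^3\le Cp(k+1)^{-5/2}.
\]
Multiply by the bound $C(k+2)^3R^{-6}$ from (i) and sum over $k\le p$.
\end{proof}

\section{The branching process of gaps}\label{sec:gaps}

\subsection{Generating functions}

Fix $m$. A geodesic from $\partial_m$ to $\rho$ visits $\partial_m,\partial_{m-1},\dots,\partial_0$ in turn. So $S_{m,m}$ is the vertex set of $\partial_m$, and $S_{i-1,m}$ is the set of vertices of $\partial_{i-1}$ adjacent to $S_{i,m}$. The set $S_{i,m}$ cuts $\partial_i$ into $N_{i,m}$ arcs, which we call \emph{gaps}. The size of a gap is its number of edges.

Consider a gap with edges $e_1,\dots,e_g$ from left to right. Among their slots, only that of $e_1$ has its top in $S_{i,m}$. The gap thus has the following offspring, from left to right:
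\begin{itemize}
\item its \emph{new gaps}, into which the base of the slot of $e_1$ is cut by the edges from its top;
\item its \emph{continuation}, the single gap formed by the children of $e_2,\dots,e_g$, if there are any.
\end{itemize}
Under $P_q$ these rules define a multitype branching process, started from $q$ gaps of size one.

Call a random finite sequence of positive integers \emph{memoryless with weights $a$} if it equals $(g_1,\dots,g_l)$ with probability $(1-\sum_ga(g))\prod_ia(g_i)$. It is then an i.i.d.\ sequence stopped at an independent geometric time.

The sizes of the new gaps of a given gap form a memoryless sequence, with weights that we denote by $\alpha$. To see this, take each base vertex adjacent to the top, other than the left end, and cut the slot along the leftmost edge from the top to that vertex. We get a sequence of pieces with nontrivial bases, followed by a triangulation of the $2$-gon, possibly reduced to an edge. In each of the former, the only constraint is that the right side is the only edge from the top to a base vertex other than the left end. This decomposition is bijective. A given slot with base length $k$ and $N$ inner vertices has probability $12\lambda\cdot12^{-k}\lambda^N$, which is multiplicative over the pieces up to the constant factor. This proves the claim.

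For $f:\mathbb N\to[0,1]$ let $\Phi_n[f]$ be the expectation under $P_1$ of $\prod f(g)$, the product being over the sizes of the gaps of generation $n$.

\begin{proposition}\label{prop:gaps}
There are nonnegative weights $a_n$, with $a_0=0$, such that $A_n[f]=\sum_ga_n(g)f(g)$ satisfies
\begin{equation}\label{eq:Phi}
\Phi_n[f]=z_n\,\frac{1-A_{n-1}[f]}{1-A_n[f]},\qquad n\ge1.
\end{equation}
Their generating function $A_n(z)=\sum_ga_n(g)z^g$ is
\begin{equation}\label{eq:A}
A_n(z)=\frac n{2(n+1)}-\frac{z_n}2\Big(\frac1x-\frac1{x+n+1}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Start the branching process from one gap of infinite size. Generation $n$ consists of a sequence $\mathbf g_n$ of finite gaps followed by an infinite one. We claim that $\mathbf g_n$ is memoryless, with some weights $a_n$. (This parallels a known property of splitting trees, see \cite{Lam}.)

The claim holds for $n=0$. If it holds for $n$, then $\mathbf g_{n+1}$ can be produced from left to right by independent repetitions of the following step:
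\begin{itemize}
\item with probability $\alpha(g)$, write $g$;
\item with probability $\theta(0)a_n(g)$, write a sum of $g-1$ independent variables of law $\theta$, unless it is zero;
\item with the remaining probability, stop.
\end{itemize}
So $\mathbf g_{n+1}$ is memoryless too.

At each generation the infinite gap has the same new gaps, in law, as a gap of size one, and the latter has no continuation. Hence $\mathbf g_n$ is the concatenation of independent copies of generations $n,n-1,\dots,1$ under $P_1$. Therefore
\[
\frac{1-A_n[1]}{1-A_n[f]}=\prod_{k=1}^n\Phi_k[f].
\]
Taking $f=0$ identifies the numerator as $\prod_{k\le n}z_k$, and \eqref{eq:Phi} follows. Taking $f(g)=z^g$ gives a telescoping product,
\[
1-A_n(z)=\prod_{k=1}^n\frac{z_k}{\varphi_k(z)}=\frac{n+2}{2(n+1)}\cdot\frac{(x+1)(x+n)}{x(x+n+1)},
\]
which is \eqref{eq:A}.
\end{proof}

From \eqref{eq:A} we obtain
\begin{equation}\label{eq:D}
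D_n(z):=A_n(z)-A_{n-1}(z)=\frac z2\Big(\frac1{n(n+1)}-\frac1{(x+n)(x+n+1)}\Big)=\frac z2\int_n^{n+1}\Gamma_t(z)\,dt,
\end{equation}
and, for $z\in[0,1)$,
\begin{equation}\label{eq:bounds}
A_n(z)\le\frac12,\qquad A_n'(z)\le\frac x4,\qquad D_n(z)\le\frac{zx}{n^2(x+n)} .
\end{equation}
The choice $f(g)=yz^g$ gives the joint generating function of the number of gaps and their total size:
\begin{equation}\label{eq:Phiyz}
\Phi_n(y,z)=z_n+\frac{z_n\,yD_n(z)}{1-yA_n(z)} .
\end{equation}

\subsection{Distributional consequences}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Summing \eqref{eq:skel} over $q$ gives
\begin{equation}\label{eq:condN}
\sum_{p\ge1}h(p)z^p\,\E\big[y^{N_{r,r+n}}\mid L_r=p\big]=\big(1-\Phi_n(y,z)\big)^{-1/2}-(n+1).
\end{equation}
By \eqref{eq:perim}, averaging over $L_r$ amounts to applying $2(r+1)^{-3}\partial_z$ at $z=z_r$. Thus
\begin{equation}\label{eq:lawN}
\E\big[y^{N_{r,r+n}}\big]=\frac{\partial}{\partial x}\big(1-\Phi_n(y,1-x^{-2})\big)^{-1/2}\Big|_{x=r+1}.
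\end{equation}
The coefficient of $y$ in \eqref{eq:condN} is $\frac12n(n+1)(n+2)D_n(z)$. At $x=r+1$ we have $\partial_xA_n=\frac12z_n(z_{r+n+1}-z_r)$, and \eqref{eq:N1} follows.

As $n\to\infty$ we have $n^3D_n\to x-1/x$ and $A_n\to(1-1/x)/2$. So the right side of \eqref{eq:condN} tends to $y(x^2-1)/((2-y)x+y)$, uniformly for complex $x$ near $r+1$. Differentiating in $x$ gives the law of $N_{r,\infty}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
A vertex $u$ at height $r$ lies on a geodesic from $v$ to $\rho$ if and only if $d(u,v)-|v|=-r$. Therefore
\begin{equation}\label{eq:HS}
\cH_r\le R\quad\Longrightarrow\quad S_{r,R}=S_{r,\infty}.
\end{equation}
Expanding \eqref{eq:N1}, we find that uniformly in $R\ge2r$,
\[
\P(\cH_r>R)\ge\P(N_{r,\infty}=1)-\P(N_{r,R}=1)=\frac{3(2r+z_r)}{4R}+O\Big(\frac{r^2}{R^2}\Big).
\]
This is at least $r/R$ when $R\ge br$, for a large enough integer $b$. When $r\le R<br$, use $\P(\cH_r>R)\ge\P(\cH_r>br)\ge1/b$.
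\end{proof}

We shall need two more consequences of Proposition~\ref{prop:gaps}.

\begin{lemma}\label{lem:pi}
For $1\le n\le\infty$ let $\pi_n(p)=\P(N_{r,r+n}=1\mid L_r=p)$. Then
\[
\pi_\infty(p)=\frac p{2p-1}\qquad\text{and}\qquad 1-\frac{\pi_n(p)}{\pi_\infty(p)}\le\frac{4\sqrt p}n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:condN}, $h(p)\pi_n(p)=\frac12n(n+1)(n+2)[z^p]D_n$. Put $c_n=\frac{(n+2)(2n+1)}{2n(n+1)}$, which is at least $1$ and tends to $1$. Then \eqref{eq:D} and Lemma~\ref{lem:coef} give
\[
c_n\big(h(p-1)-2/n\big)\le2h(p)\pi_n(p)\le c_nh(p-1).
\]
Hence $\pi_\infty(p)=h(p-1)/(2h(p))$. The inequality follows from $h(p-1)\ge1/(2\sqrt p)$.
\end{proof}

\begin{lemma}\label{lem:spine}
Let $1\le i<m$ and condition on $L_m$.

(i) The spine edge of $\partial_i$ is the first edge of its gap with probability at most $\frac{4(m+1)^2}{(m-i)^2(i+1)^2}$.

(ii) Let $\Delta_i$ be the number of edges of $\partial_i$ that descend from the spine edge of $\partial_m$ and lie outside the gap containing the spine. Its expectation is at most $i+1$.
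\end{lemma}

\begin{proof}
Put $n=m-i$ and $z=z_i$, so that $x=i+1$. The first $n$ generations of the tree containing the spine, with the spine edge of $\partial_i$ marked, have the law obtained from $P_1$ by giving the weight $z^{Y_n-1}/\varphi_n'(z)$ to each possible mark. The probability in (i) is therefore
\[
\frac{\partial_y\Phi_n(1,z)}{z\varphi_n'(z)}=\frac{z_nD_n(z)}{z(1-A_n(z))^2\varphi_n'(z)},
\]
and we conclude by \eqref{eq:iter} and \eqref{eq:bounds}.

For (ii), let $G(t)=\Phi_n[f_t]$ with $f_t(g)=z^g+tgz^{g-1}$ and $t\ge0$ small. Then $G'(0)=\varphi_n'(z)$. Also $G''(0)$ is the expectation of $z^{Y_n-2}\sum_{a\ne b}g_ag_b$, where the $g_a$ are the gap sizes. So $\E\Delta_i=zG''(0)/G'(0)$. By \eqref{eq:Phi}, $G$ is a ratio of affine functions with denominator $1-A_n(z)-tA_n'(z)$. Thus $G''(0)/G'(0)=2A_n'(z)/(1-A_n(z))\le x$.
\end{proof}

\section{Coalescence of geodesics to the origin}\label{sec:origin}

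Say that a rooted triangulation has property $\mathsf{Cut}(k,R)$ if some vertex at height at least $k$ lies on all the geodesics from the origin to the vertices at height $R$. This vertex then lies on all the geodesics to higher vertices as well. The property depends only on the ball of radius $R$. In this section we prove the following.

\begin{proposition}\label{prop:origin}
For all $k,R\ge1$, the UIPT fails $\mathsf{Cut}(k,R)$ with probability at most $Ck/R$.
\end{proposition}

\subsection{A renewal process of cut-vertices}

\begin{lemma}\label{lem:renewal}
Let $j<m$, $1\le n\le j/4$ and $\varepsilon\in(0,1)$. Put $X=\#\{i\in[j-2n,j-n):N_{i,m}=1\}$. Then
\[
\P\Big(U_{j,m},\ \big|X-\tfrac n2\big|>\varepsilon n\ \Big|\ L_m\Big)\le C\Big(\frac j{n^2}+\frac n{j^2}\Big(\frac m{m-j}\Big)^2+\frac{\log(2n)}{\varepsilon^2n}\Big).
\]
The bound also holds for $m=\infty$, without the event $U_{j,m}$ and the conditioning, and with $m/(m-j)$ replaced by $1$.
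\end{lemma}

\begin{proof}
Let $G_0$ be the gap of $\partial_j$ containing the spine. Let $G_{t+1}$ be the continuation of $G_t$, and $e_t$ the first edge of $G_t$. We discard three events.

First, the spine edge may be the first edge of its gap at some height in $(j-2n,j]$. By Lemma~\ref{lem:spine}(i), the probability of this is bounded by the second term. Otherwise $G_t$ contains the spine for all $t\le2n$, and $e_t$ is off the spine for all $t<2n$.

Second, one of the edges counted by $\Delta_j$ may have descendants $n$ generations later. Each does so with conditional probability at most $(n+1)^{-2}$, since conditioning a tree not to reach height $0$ only lowers its chance of survival. By Lemma~\ref{lem:spine}(ii), the probability of this event is bounded by the first term.

Third, explore $G_0,G_1,\dots$ by revealing the position of the spine and the slots of the edges of $G_t\setminus\{e_t\}$. Stop if $e_t$ is on the spine. This exploration never looks at the trees descending from $e_0,e_1,\dots$. These trees, completed by independent ones if we stop, are thus independent. The $t$-th has law $P_1$ conditioned on an event of probability $z_{j-t}$. We can couple the first $2n$ of them with i.i.d.\ trees $\tau_t$ of law $P_1$, except on an event of probability at most $Cn/j^2$, which we also discard.

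An edge of $\partial_{j-t}$ outside $G_t$ descends from $\partial_j\setminus G_0$ or from some $e_s$ with $s<t$. On $U_{j,m}$ and off the discarded events, we therefore have $X=\sum_{n<t\le2n}I_t$, where
\[
I_t=\mathbf 1\{\text{for all }s<t,\text{ generation }t-s\text{ of }\tau_s\text{ is empty}\}.
\]
Now $\E I_t=u_t:=\prod_{k=1}^tz_k=\frac12+\frac1{2(t+1)}$, and $\E[I_sI_t]=u_su_{t-s}$ for $s\le t$. Hence $\operatorname{Cov}(I_s,I_t)\le1/(t-s+1)$ and
\[
\E\Big[\Big(\sum_{n<t\le2n}I_t-\frac n2\Big)^2\Big]\le Cn\log(2n).
\]
Chebyshev's inequality gives the third term. For the last assertion, average over $L_m$, let $m\to\infty$ and use \eqref{eq:U}.
\end{proof}

\subsection{Geodesics from the boundary of a hull}

For $k\ge1$ put
\[
M_k=\min\{m\ge k:N_{i,m}=1\text{ for some }i\in[k,m]\},\qquad J_k=\min\{i\ge k:N_{i,\infty}=1\}.
\]
Then $J_k\le M_k$, and the event $\{M_k>m\}$ is determined by $\B_m$.

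\begin{lemma}\label{lem:J}
We have $\P(J_k>s)\le C(k/s)^{4/3}$ for all $s\ge1$, and $\E\sqrt{L_{J_k}}\le Ck$.
\end{lemma}

\begin{proof}
We begin with a rough bound on $M_k$. Let $j=\max(2k,\lceil\sqrt m\rceil,4)$ and suppose that $j\le m/2$. By Section~\ref{sec:spine},
\[
\P(U_{j,m}^c\mid L_m)\le L_m\frac{z_m-z_{m-j}}{z_m}\le C\frac{L_m\,j}{m^3}.
\]
Lemma~\ref{lem:renewal} with $n=\lfloor j/4\rfloor$ and $\varepsilon=1/4$ gives $\P(U_{j,m},M_k>m\mid L_m)\le C(\log j)/j$. Thus
\begin{equation}\label{eq:rough}
\P(M_k>m\mid L_m)\le C\Big(1+\frac{L_m}{m^2}\Big)\frac{k\log(2m)}{\sqrt m}.
\end{equation}
This holds trivially if $j>m/2$.

Now let $s\ge8k$, $n=\lfloor s/4\rfloor$ and $m=s-2n$. Let $E$ be the event that $N_{i,\infty}>1$ for all $i\in[m,s-n)$. It is determined by the complement of $\B_m$, and $\P(E)\le C(\log s)/s$ by Lemma~\ref{lem:renewal}. Also $\{J_k>s\}\subset E\cap\{M_k>m\}$. The Markov property, \eqref{eq:rough}, H\"older's inequality and Lemma~\ref{lem:mom} give
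\[
\P(J_k>s)\le C\,\frac{k\log s}{\sqrt s}\Big(\frac{\log s}s\Big)^{9/10}\le Ck\,s^{-4/3}.
\]
This proves the first claim, which is trivial for $s<8k$.

By Lemma~\ref{lem:mom} and Doob's inequality, $\max_{i\le s}\sqrt{L_i}$ has $L^6$ norm at most $Cs$. So
\[
\E\sqrt{L_{J_k}}\le\sum_{l\ge0}\E\Big[\mathbf 1_{\{J_k\ge2^lk\}}\max_{i\le2^{l+1}k}\sqrt{L_i}\Big]\le C\sum_{l\ge0}2^{-10l/9}\,2^lk\le Ck.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:M}
For all $k,m\ge1$ we have $\P(M_k>m)\le Ck/m$.
\end{lemma}

\begin{proof}
Let $k\le j\le m/2$. When $N_{j,\infty}=1$, whether $J_k=j$ is determined by $\B_j$ and by the position on $\partial_j$ of the unique vertex of $S_{j,\infty}$. Given $\B_j$, the law of its complement is invariant under rotation of the boundary, and rotations preserve $N_{j,\infty}$ and $N_{j,m}$. So this position is uniform, even given $N_{j,m}$. Hence
\[
\P(J_k=j,\ N_{j,m}>1)=\E\Big[\mathbf 1_{\{J_k=j\}}\Big(1-\frac{\pi_{m-j}(L_j)}{\pi_\infty(L_j)}\Big)\Big].
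\]
By Lemma~\ref{lem:pi}, $\P(M_k>m)\le\P(J_k>m/2)+\frac8m\E\sqrt{L_{J_k}}$. Now apply Lemma~\ref{lem:J}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:origin}}

Let $V(m)=\E[L_m^3;M_k>m]$. Fix an integer $b\ge4$ with $C_3(2/b)^5\le1/2$, where $C_3$ comes from Lemma~\ref{lem:mom}. For $m\ge b$, condition on $\B_{m'}$ with $m'=\lceil m/b\rceil\le2m/b$. Lemmas~\ref{lem:mom} and~\ref{lem:M} give
\[
V(m)\le C_3V(m')+C_3m^6\,\P(M_k>m')\le C_3V(m')+Ckm^5 .
\]
By induction $V(m)\le Ckm^5$ for all $m\ge1$. Since $L^{5/2}\le m^5+L^3/m$, it follows that
\[
\E[L_m^{5/2};M_k>m]\le Ck(m+1)^4,
\]
and this also holds for $m=0$.

If $M_k\le R/2$ and $\B_{M_k}$ contains no vertex at height $R$, then every geodesic from $\rho$ to height $R$ meets $\partial_{M_k}$, so $\mathsf{Cut}(k,R)$ holds. By Lemma~\ref{lem:deep}(ii), the probability of failure is thus at most
\[
\P(M_k>R/2)+\frac C{R^6}\sum_{m+1\le R/2}\E[L_m^{5/2};M_k>m]\le C\,\frac kR .\tag*{\qed}
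\]

\section{Coalescence of geodesics from a hull}\label{sec:slices}

Call a triangulation with a finite boundary \emph{$R$-coalescent} if one vertex lies on every geodesic between a boundary vertex and a vertex at distance $R$ from the boundary. This is a local property. The common vertex also lies on all the geodesics from the boundary to more distant vertices.

We first consider triangulations with a \emph{general} boundary of length $n$. These are the rooted planar maps whose root face has degree $n$ and need not be simple, all other faces being triangles.

\subsection{Slices}

We recall the decomposition of \cite[Appendix A]{BG12}, see also \cite[Section 2.2]{Bou}. An (elementary) \emph{slice} is a planar map with triangular inner faces whose outer contour has three parts:
\begin{itemize}
\item a base edge $ab$;
\item a left side, which is a geodesic from $a$ to a vertex $o$ called the apex;
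\item a right side, which is the unique geodesic from $b$ to $o$, and meets the left side only at $o$.
\end{itemize}
The \emph{tilt} of a slice is the length of its left side minus that of its right side. Its \emph{size} is the number of vertices not on the right side. The tilt is $-1$, $0$ or $1$, and the only slice of tilt $-1$ is a single edge, of size $0$.

\medskip\noindent\textbf{Slice decomposition.} \emph{Cutting along the leftmost geodesics from the boundary corners to the marked vertex is a bijection from pointed triangulations with a general boundary of length $n$ and $N+1$ vertices, onto sequences of $n$ slices with total tilt $0$ and total size $N$. The inverse is as follows. Give levels to the boundary corners, so that the level drops by the tilt along each base. Let it drop by one along each edge of a side, towards the apex. Then glue each edge of a right side to the edge with the same levels on the left side of the next slice, in cyclic order, that has such an edge. The generating series $F_0(t),F_1(t)$ of slices of tilt $0$ and $1$, counted by size, satisfy $F_1=t+2F_0F_1$ and $F_0=F_0^2+2F_1$.}

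\medskip
Let $\sigma$ be a slice of tilt $0$ or $1$. Write $a_0,\dots,a_\Lambda$ for its left side, and $b_i$ for the vertex of its right side at the level of $a_i$, when there is one. We \emph{zip} $\sigma$ by gluing its sides so that $a_i$ and $b_i$ become one vertex $\gamma_i$. For tilt $0$ this is the case $n=1$ of the bijection. For tilt $1$ it is a case of $n=2$. It leaves a boundary of length two, inside which we add a loop at $\gamma_0$.

In both cases we get a triangulation $\widehat\sigma$ of the $1$-gon with origin $\gamma_0$, pointed at $\gamma_\Lambda$, in which $\gamma$ is a geodesic. Its number of inner vertices is the size of $\sigma$. For each of the two tilts, $\sigma\mapsto\widehat\sigma$ is injective.

Write $|v|_\sigma$ for heights in $\widehat\sigma$, and $\rad(\sigma)$ for the maximal height. Set $\rad=0$ for the slice of tilt $-1$. A geodesic of $\widehat\sigma$ from $\gamma_0$ to $v$ is, after its last visit to $\gamma$, a path of $\sigma$. Therefore
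\begin{equation}\label{eq:base}
\text{every vertex $v$ of $\sigma$ is within distance $|v|_\sigma$ of the base of $\sigma$.}
\end{equation}

\subsection{Zipping}

Let $\m$ be a pointed triangulation with general boundary $\partial\m$, and let $\sigma$ be one of its slices, of tilt $0$ or $1$. Put $a_0$ at level $0$. Let $-K$ be the lowest level among the boundary corners and the apexes of the other slices.

\begin{lemma}\label{lem:zip}
Suppose that $K<R\le\Lambda$, that all the other slices have $\rad<R$, and that $\widehat\sigma$ satisfies $\mathsf{Cut}(K+1,R)$. Then $\m$ is $R$-coalescent.
\end{lemma}

\begin{proof}
Below level $-K$, the two sides of $\sigma$ are glued to each other in $\m$. Let $\Omega$ be the set of vertices of $\widehat\sigma$ other than $\gamma_0,\dots,\gamma_K$. We can view $\Omega$ as a set of vertices of $\m$, disjoint from $\partial\m$, with the same incident edges in both maps. An edge leaving $\Omega$ ends at some $\gamma_i$ with $i\le K$ in $\widehat\sigma$, and at $a_i$ or $b_i$ in $\m$.

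The vertex $w$ given by $\mathsf{Cut}(K+1,R)$ lies on $\gamma_0,\dots,\gamma_R$. So $w=\gamma_j$ for some $j>K$. Let $v$ be at distance $R$ from $\partial\m$. By \eqref{eq:base} and our assumptions, $v\in\Omega$ and $|v|_\sigma\ge R$. A geodesic of $\widehat\sigma$ from $\gamma_0$ to $v$ passes through $w$. From there on its height exceeds $K$, so it stays in $\Omega$. Thus
\[
d_\m(w,v)\le|v|_\sigma-j .
\]

Let $\beta$ be any geodesic of $\m$ from a boundary vertex to $v$. Let $\beta'$ be its part starting from its last vertex outside $\Omega$, which is $a_i$ or $b_i$ for some $i\le K$. Following the corresponding side of $\sigma$ leads from that vertex to $w$ in $j-i$ steps. As $\beta'$ is a geodesic, its length is at most $(j-i)+(|v|_\sigma-j)$.

Now view $\beta'$ as a path of $\widehat\sigma$ and put $\gamma_0,\dots,\gamma_i$ in front of it. This gives a path from $\gamma_0$ to $v$ of length at most $|v|_\sigma$. It is a geodesic, so it contains $w$. Since $j>i$, the vertex $w$ lies on $\beta$.
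\end{proof}

We shall use the standard ``one big jump'' property. Consider finitely many nonnegative sequences, each equivalent to a positive multiple of $N^{-a}$ for the same $a>1$. In their convolution at $N\to\infty$, the terms in which all indices but one are at most $A$ carry all of the mass but a fraction that vanishes as $A\to\infty$. In the associated probability measure one index is large, and the others become independent, with laws proportional to their sequences.

\begin{proposition}\label{prop:general}
The number of pointed triangulations with a general boundary of length $n$ and $N+1$ vertices is equivalent to $\omega(n)\lambda^{-N}N^{-3/2}$ as $N\to\infty$, where $\omega(n)\asymp\sqrt n\,\mu^n$ for some $\mu>0$. If $\m_N$ is uniform among them, then for all $n,R\ge1$,
\[
\limsup_{N\to\infty}\P(\m_N\text{ is not $R$-coalescent})\le C\sqrt n/R .
\]
\end{proposition}

\begin{proof}
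The case $n=1$ of the bijection shows that $[t^N]F_0\sim c_0\lambda^{-N}N^{-3/2}$ with $c_0=\kappa(1)$. Write $f_i=F_i(\lambda)$. From $2F_1=F_0-F_0^2$ we get $[t^N]F_1\sim c_1\lambda^{-N}N^{-3/2}$ with $c_1=(1-2f_0)c_0/2$. This constant is positive because $f_1(1-2f_0)=\lambda$. By the one big jump property,
\[
\omega(n)=n\,[s^0]\,(c_0+c_1s)(s^{-1}+f_0+f_1s)^{n-1}.
\]
Let $\mu=f_0+2\sqrt{f_1}$. After the substitution $s\to s/\sqrt{f_1}$, the last bracket is $\mu$ times the step generating function of a lazy symmetric random walk. The local limit theorem gives $\omega(n)\asymp\sqrt n\,\mu^n$.

As $N\to\infty$, one slice $\sigma$ of $\m_N$ is large and the $n-1$ others converge in law. In the limit, their tilts are the steps of this walk, conditioned to end at $0$ or at $-1$ according to the tilt of $\sigma$. Given their tilts they are independent, with weights $\lambda^{\text{size}}$. By the injectivity of zipping and Lemma~\ref{lem:deep}(i), each of them satisfies
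\[
\P(\rad>s)\le C\Big(s^4\eta(1,s)+\sum_{N>s^4}N^{-3/2}\Big)\le Cs^{-2}.
\]
Let $K^*$ be the sum of the maximal absolute level of a boundary corner and of the maximal value of $\rad$ among the small slices. Then $K\le K^*$. In the limit law the first summand has mean at most $C\sqrt n$, by the reflection principle. The second has mean at most $1+\sum_{s\ge1}\min(1,Cn/s^2)\le C\sqrt n$.

Condition on the position of $\sigma$ and on the small slices. Then $K$ is fixed, and $\sigma$ is uniform among the slices of a given tilt and of a given size tending to infinity. Since $c_1>0$, the law of $\widehat\sigma$ has a bounded density with respect to that of a uniform pointed triangulation of the $1$-gon. So $\Lambda\ge R$ with probability tending to one. By local convergence and Proposition~\ref{prop:origin}, the probability that $\widehat\sigma$ fails $\mathsf{Cut}(K+1,R)$ is asymptotically at most $C(K+1)/R$. By Lemma~\ref{lem:zip}, the limit superior in the statement is at most
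\[
\P(K^*\ge R)+C\,\E[K^*+1]/R\le C\sqrt n/R .\qedhere
\]
\end{proof}

\subsection{From general to simple boundaries}

We now choose $n$ at random so as to recover exactly the complement of a hull. The decomposition into simple components is classical; see \cite{CMi} for its use with infinite quadrangulations.

\begin{proposition}\label{prop:simple}
For all $r,R\ge1$, the complement of $\B_r$ is $R$-coalescent with probability at least $1-Cr/R$.
\end{proposition}

\begin{proof}
A triangulation with a general boundary is a tree-like gluing of triangulations of polygons, a bridge counting as a triangulation of the $2$-gon. For fixed $n$ there are finitely many gluing patterns. By the one big jump property, as $N\to\infty$ one component is large. We call it the \emph{core}.

Let $W(y)$ be the series of triangulations with a general boundary, including the one-vertex map. The weights are $y$ per unit of boundary length and $\lambda$ per vertex other than the origin. A map rooted on its core is obtained by attaching such a map at each boundary vertex of the core. Moving the root to an arbitrary position on the boundary multiplies the count by $n/p$, where $p$ is the perimeter of the core. The part of $\omega(n)$ coming from cores of perimeter $p$ is therefore
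\[
\omega(n,p)=\frac np\,\kappa(p)\lambda^{p-1}[y^n]\big(yW(y)\big)^p .
\]
With $\zeta(y)=12\lambda yW(y)$ and some constant $c_*>0$, this gives
\begin{equation}\label{eq:core}
\sum_{n\ge1}\frac{\omega(n)}ny^n=c_*\sum_{p\ge1}h(p)\zeta(y)^p,
\qquad
\sum_{n\ge1}\omega(n,p)y^n=c_*\frac{y\zeta'(y)}{\zeta(y)}\,p\,h(p)\,\zeta(y)^p .
\end{equation}
The first series increases continuously from $0$ to $\infty$ on $[0,1/\mu)$, and is of order $(1-\mu y)^{-1/2}$ near $1/\mu$. Choose $y$ so that it equals $c_*r$. Then $\zeta(y)=z_r$ and $(1-\mu y)^{-1/2}\le Cr$.

Let $(\mathsf n,\mathsf p)$ have law proportional to $\omega(n,p)y^n$. By \eqref{eq:core} and \eqref{eq:perim}, $\mathsf p$ has the law of $L_r$. Since $\omega(n)\asymp\sqrt n\,\mu^n$, we also have $\E\sqrt{\mathsf n}\le C(1-\mu y)^{-1/2}\le Cr$.

Let $b(p)$ be the probability that the UIPT of the $p$-gon is not $R$-coalescent. Given the other components, the core is a uniform triangulation of the $p$-gon of large size. So it fails to be $R$-coalescent with probability tending to $b(p)$. Geodesics of the core are geodesics of the whole map, and distances to the boundary are the same in both. Hence the whole map is not $R$-coalescent when its core is not. Proposition~\ref{prop:general} now gives $\E[b(\mathsf p)\mid\mathsf n]\le C\sqrt{\mathsf n}/R$, and thus $\E[b(L_r)]\le Cr/R$.
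\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rate}]
We may assume that $R\ge2r$. By Lemmas~\ref{lem:mom} and~\ref{lem:deep}(ii), $\B_r$ contains a vertex at height at least $R$ with probability at most $C(r/R)^6$. Suppose that it does not, and that its complement is $(R-r)$-coalescent.

Consider a geodesic from $u\in\B_r$ to $v$ with $|v|\ge R$. After its last visit to $\partial_r$ it is a geodesic of the complement, ending at distance at least $R-r$ from $\partial_r$. So all these geodesics share a vertex, and $\cC_r\le R$. Proposition~\ref{prop:simple} completes the proof.
\end{proof}

\section{Almost sure behaviour}\label{sec:as}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
Fix $\varepsilon\in(0,1/10)$ and a large $s_0$. Put $n_l=\lceil\varepsilon s_l\rceil$ and $s_{l+1}=s_l+n_l$. Apply Lemma~\ref{lem:renewal} with $m=\infty$, $n=n_l$ and $j=s_l+2n_l$. The proportion of heights $i\in[s_l,s_{l+1})$ with $N_{i,\infty}=1$ is within $\varepsilon$ of $1/2$, except with probability $O((\log s_l)/s_l)$. These probabilities are summable. The Borel--Cantelli lemma, followed by $\varepsilon\to0$, gives the density $1/2$.

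Let $Q_r$ be the event of coalescence at scale $r$. Each tree that reaches $\partial_i$ contributes at least one gap there, so $Q_r\subset U_{r,2r}$. For large $r$ take $n=\lceil r^{3/4}\rceil$, $j=r+1+2n$ and $m=2r$ in Lemma~\ref{lem:renewal}. Together with \eqref{eq:U}, this gives
\[
\P(U_{r,2r}\setminus Q_r)\le\P(U_{r,2r})-\P(U_{j,2r})+\P(U_{j,2r},X=0)\le Cr^{-1/4}.
\]
Hence $\P(Q_r)\to1/8$. Also $\sum_rr^{-1}\mathbf 1_{U_{r,2r}\setminus Q_r}$ is finite almost surely, so it remains to treat the events $U_{r,2r}$.

For $r\le r'$, let $U'$ be the event that no side tree at a height in $[2r,2r')$ reaches $\partial_r$. Then $U_{r,2r}=U'\cap U_{r,2r'}$, and $U'$ is independent of $U_{r',2r'}$. By \eqref{eq:U}, the covariance of the indicators of $U_{r,2r}$ and $U_{r',2r'}$ is at most $Cr/r'$. So $\sum_{r\le n}r^{-1}\mathbf 1_{U_{r,2r}}$ has mean equivalent to $\frac18\log n$ and variance $O(\log n)$. We conclude by Chebyshev's inequality along $n=\lfloor e^{l^2}\rfloor$ and by monotonicity.
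\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
If $\sum1/\psi(r)<\infty$, then $\sum_l2^l/\psi(2^l)<\infty$. By Theorem~\ref{thm:rate} and the Borel--Cantelli lemma, for every $\varepsilon>0$ we eventually have $\cC_{2^{l+1}}\le\varepsilon\psi(2^l)$. The first assertion follows by monotonicity.

Suppose now that the series diverges. As $\psi$ may be multiplied by any constant, it is enough to show that $\cH_r>\psi(r)$ infinitely often. Let $\chi(r)=\max(\lceil\psi(2r)\rceil,4r)$. By Cauchy's condensation test, $\sum1/\chi(r)=\infty$. For $m\ge\chi(1)$ let $r_m=\max\{r:\chi(r)\le m\}$, and let $E_m$ be the event that a side tree at height $m$ reaches $\partial_{r_m}$. These events are independent.

By Section~\ref{sec:spine}, $U_{r_m,m}$ is the intersection of the independent events $E_m^c$ and $U_{r_m,m+1}$. So \eqref{eq:U} gives
\[
\P(E_m)=1-\Big(1-\frac{r_m}{(m+1)(m+2-r_m)}\Big)^3\ge\frac{r_m}{(m+2)^2}.
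\]
Therefore $\sum_m\P(E_m)\ge\sum_r\sum_{m\ge\chi(r)}(m+2)^{-2}=\infty$, and almost surely infinitely many $E_m$ occur.

On $E_m$, two different edges of $\partial_m$ have descendants on $\partial_{r_m}$. So $N_{i,m}\ge2$ for all $i\in[r_m,m]$. On the other hand, by Theorem~\ref{thm:dens}, for all large $m$ there is $i\in[r_m,2r_m]$ with $N_{i,\infty}=1$. By \eqref{eq:HS},
\[
\cH_{2r_m}\ge\cH_i>m\ge\psi(2r_m).
\]
Since $r_m\to\infty$, this completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} O. Angel and O. Schramm, Uniform infinite planar triangulations, \emph{Comm. Math. Phys.} 241 (2003).
\bibitem{BCK} J. Bertoin, N. Curien and I. Kortchemski, Random planar maps and growth-fragmentations, \emph{Ann. Probab.} 46 (2018).
\bibitem{Bou} J. Bouttier, \emph{Planar maps and random partitions}, habilitation thesis, arXiv:1912.06855.
\bibitem{BG08} J. Bouttier and E. Guitter, The three-point function of planar quadrangulations, \emph{J. Stat. Mech.} (2008), arXiv:0805.2355.
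\bibitem{BG09} J. Bouttier and E. Guitter, Confluence of geodesic paths and separating loops in large planar quadrangulations, \emph{J. Stat. Mech.} (2009), arXiv:0811.0509.
\bibitem{BG12} J. Bouttier and E. Guitter, Planar maps and continued fractions, \emph{Comm. Math. Phys.} 309 (2012), arXiv:1007.0419.
\bibitem{Bud} T. Budzinski, Infinite geodesics in hyperbolic random triangulations, arXiv:1804.07711.
\bibitem{CLG} N. Curien and J.-F. Le Gall, First-passage percolation and local modifications of distances in random triangulations, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019), arXiv:1511.04264.
\bibitem{CM} N. Curien and L. M\'enard, The skeleton of the UIPT, seen from infinity, \emph{Ann. H. Lebesgue} 1 (2018), 87--125.
\bibitem{CMM} N. Curien, L. M\'enard and G. Miermont, A view from infinity of the uniform infinite planar quadrangulation, \emph{ALEA} 10 (2013).
\bibitem{CMi} N. Curien and G. Miermont, Uniform infinite planar quadrangulations with a boundary, \emph{Random Structures Algorithms} 47 (2015).
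\bibitem{Kr} M. Krikun, Uniform infinite planar triangulation and related time-reversed branching process, \emph{J. Math. Sci.} 131 (2005).
\bibitem{Lam} A. Lambert, The contour of splitting trees is a L\'evy process, \emph{Ann. Probab.} 38 (2010).
\bibitem{LG10} J.-F. Le Gall, Geodesics in large planar maps and in the Brownian map, \emph{Acta Math.} 205 (2010).
\bibitem{LG22} J.-F. Le Gall, Geodesic stars in random geometry, \emph{Ann. Probab.} 50 (2022), arXiv:2102.00489.
\bibitem{Leh} T. Leh\'ericy, First-passage percolation in random planar maps and Tutte's bijection, arXiv:1906.10079.
\bibitem{MQ} J. Miller and W. Qian, Geodesics in the Brownian map: strong confluence and geometric structure, arXiv:2008.02242.
\end{thebibliography}

\end{document}
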